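\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\let\epsilon\varepsilon
\newcommand{\dist}{\mathbf{d}}
\newcommand{\ddim}{\mathrm{ddim}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\ocost}{ocost}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\val}{val}

\title{A Short Proof of the Near Linear Time Approximation Schemes\\
for Clustering of Partially Doubling Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
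\maketitle

\begin{abstract}
An instance of $k$-median or facility location consists of $n$ clients and $m$
candidate facilities in a metric space. Driemel, H\"ockendorff, Psarros, Sohler,
and Yue showed that if just one of these two sets has doubling dimension at most
$\ddim$, then both problems can be $(1+\epsilon)$-approximated in time
$2^{2^t}\tilde O(n+m)$, where $t=O(\ddim\log\frac{\ddim}{\epsilon})$. Their proof
uses different techniques for the two sets and a separate dynamic program for each
of the four resulting cases.

We prove all four results by one short argument. The cost of a client is the
measure of the set of radii at which it sees no open facility. We let the client
search, at each radius, only in a random cluster around the facility that serves it
in the current solution. The resulting objective is minimized by merging lists of
partial solutions bottom-up, and a simple exchange shows that its minimum is nearly
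optimal. The proof does not move clients, and it needs neither a constant factor
approximation nor a reduction of the aspect ratio. The only results it imports are
a spanner and a nearest neighbor data structure for doubling metrics.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The $k$-median and facility location problems both ask us to serve a set $X$ of
clients from a few facilities, chosen from a set $Y$, so that the total distance is
small. Both are hard to approximate in general metrics. When $X\cup Y$ has bounded
doubling dimension, Cohen-Addad, Feldmann, and Saulpic~\cite{CFS21} gave
approximation schemes that run in near linear time. Driemel, H\"ockendorff,
Psarros, Sohler, and Yue~\cite{DHPSY26} recently showed that it is enough for
\emph{one} of $X$ and $Y$ to be doubling. As an application they obtained a near
linear time scheme for clustering curves under the discrete Fr\'echet distance.

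Their proof extends the framework of~\cite{CFS21} twice. For doubling $Y$, it
replaces clients by sets of proxies. For doubling $X$, it attaches the facilities to
a decomposition of $X$ as ornaments and solves set cover instances inside the
dynamic program. Both extensions keep the other parts of the framework: a fast
initial approximation, a reduction to polynomial aspect ratio, the relocation of
badly cut clients with the case analysis that follows from it, and a dynamic program
that guesses distances to facilities inside and outside each cluster.

In this paper we change the objective that the dynamic program minimizes. Most of
this machinery then becomes unnecessary, and the two settings become one.

\subsection{Problem Definitions}

We treat a problem that contains both $k$-median and facility location. The input is
a metric space $(X\cup Y,\dist)$ with $|X|=n$ and $|Y|=m$, opening costs
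$\ocost(y)\ge0$ for $y\in Y$, and an integer $k\ge1$. A \emph{solution} is a map
$\sigma\colon X\to Y$ with $|\sigma(X)|\le k$. Its cost is
\[
  \cost(\sigma):=\sum_{x\in X}\dist(x,\sigma(x))+\sum_{y\in\sigma(X)}\ocost(y),
\]
and $\opt$ denotes the minimum cost. Zero opening costs give $k$-median, and $k=m$
gives facility location. As in~\cite{DHPSY26}, a distance evaluation or an
arithmetic operation takes constant time, and the algorithm is given a bound
$\ddim\ge1$ on the doubling dimension. The notation $\tilde O$ hides a power of
$\log(n+m)$ whose exponent is an absolute constant.

\subsection{Our Results}

\begin{theorem}\label{thm:main}
Let $\epsilon\in(0,\frac12)$, and suppose that $X$ or $Y$ has doubling dimension at
most $\ddim$. A randomized algorithm finds, with probability at least $4/5$, a
solution of cost at most $(1+\epsilon)\opt$ in time $2^{2^t}\cdot\tilde O(n+m)$,
where
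\[
  t\in O\Bigl(\ddim\log\frac{\ddim}{\epsilon}\Bigr).
\]
\end{theorem}

This contains both main theorems of~\cite{DHPSY26} (Theorems~1.3 and~1.4 there), for
both problems and with the same time bound. It also allows opening costs and a
cardinality bound at the same time. The application to curves in~\cite{DHPSY26}
uses the $k$-median result as a black box, and we do not revisit it.

\subsection{Technical Overview}

The algorithm repeats a single step. From any solution $\sigma$, the step produces a
solution of expected cost $\opt+O(\epsilon)\cost(\sigma)$. A polynomial factor
approximation is therefore a sufficient start. Moreover, one step only has to look
at distances between roughly $\cost(\sigma)/n$ and $\cost(\sigma)$, so the aspect
ratio plays no role.

\paragraph{Paying radius by radius.}
For a set $F$ of open facilities, $\dist(x,F)$ is the measure of the set of radii
$r$ for which the ball $B(x,r)$ misses $F$. We draw a random hierarchical partition
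of $Y$. At radius $r$, client $x$ may only use the facilities in the cluster, of
diameter somewhat larger than $r$, that contains $\sigma(x)$. This can only raise
the cost. It also splits the cost into one term per cluster, and each term depends
only on the open facilities \emph{inside} that cluster.

\paragraph{A good solution.}
With probability $1-O(\epsilon)$ a client can still use its optimal facility.
Otherwise any constant factor fallback will do. Since a client searches around
$\sigma(x)$ and not around $x$, one fallback serves all clients of the same facility
of $\sigma$. We obtain the fallbacks by swapping a few facilities of $\sigma$ into
the optimum along a fixed injection, which never increases the number of open
facilities beyond $k$.

\paragraph{Dynamic program.}
Of any client and any facility, one lies on the doubling side. Hence some net point
$u$ of that side has $\dist(x,u)+\dist(u,y)\approx\dist(x,y)$, whichever side it is.
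So a partial solution is summarized by its rounded distances to a bounded number of
net points. We merge partial solutions bottom-up and keep a smallest one for each
summary and each rounded cost.

\subsection{Further Related Work}

Approximation schemes for these problems began in Euclidean
space~\cite{ARR98,KR07}. Later schemes for doubling metrics
include~\cite{FRS19,CFS21,HJKY25}. Cheng, Mo, and Ding~\cite{CMD26}, in work on
capacitated clustering, reduce the partially doubling case to the doubling case.
Their reduction adds one exponential to the dependence on the dimension, which
Theorem~\ref{thm:main} cannot afford.

The closest works are~\cite{DHPSY26} and~\cite{CFS21}, and many of our ingredients
are known. From~\cite{CFS21} we take the notion of being badly cut, the idea of
opening the badly cut facilities of a known solution, and the indexing of a table by
rounded cost. Repeated improvement appears in~\cite{Coh18,CFS21}. Cohen-Addad,
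Karthik, Saulpic, and Schwiegelshohn~\cite{CKSS26} use an optimal center near
$\sigma(x)$ as a fallback in their analysis of the algorithm of~\cite{CFS21}, which
still relocates clients. Our pairing of two solutions is in the style
of~\cite{GT08,CFS21}. The random partition and its analysis are those
of~\cite{CKR04,FRT04,Tal04}, and portals go back to Arora~\cite{Aro98}. Routing a
client through one net point is the proxy idea of~\cite{DHPSY26}, and our private
labels play the role of their ornaments. Joining each point to a near neighbor on the
doubling side follows~\cite{HK13,DHPSY26}. Writing connection costs as sums over
radii~\cite{CNW80} and trimming lists of partial solutions~\cite{IK75} are
classical. Our contribution is the objective of Section~\ref{sec:structure} and the
short analysis and dynamic program that it permits.

\section{Preliminaries}
\label{sec:prelim}

Let $V:=X\cup Y$, and let $Z\in\{X,Y\}$ be the set of doubling dimension at most
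$\ddim$. That is, each ball of $(Z,\dist)$ is covered by $2^{\ddim}$ balls of half
its radius. We never need to know which set $Z$ is, only that
\begin{equation}\label{eq:side}
  \text{for all $x\in X$ and $y\in Y$, at least one of $x$ and $y$ lies in $Z$.}
\end{equation}
We write $B(p,r)$ for the closed ball in $V$, and $\pi_S(p)$ for a point of $S$
nearest to $p$, with ties broken in a fixed way. A minimum over the empty set is
$\infty$. An \emph{$r$-net} is a set $N\subseteq Z$ whose points are pairwise more
than $r$ apart and which has a point within distance $r$ of each point of $Z$. For
$p\in V$ and $K\ge1$, any $r$-net $N$ satisfies
\begin{equation}\label{eq:packing}
  |N\cap B(p,Kr)|\le(8K)^{\ddim}.
\end{equation}
Indeed, these points lie within $2Kr$ of one of them, and $\lceil\log_2 4K\rceil$
halvings give balls that contain at most one of them each.

\subsection{Nets in Partially Doubling Metrics}

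The following is the only result that we use without proof.

\begin{theorem}[Har-Peled and Mendel~\cite{HM06}]\label{thm:hm}
In expected time $2^{O(\ddim)}|Z|\log|Z|$ one can build
\begin{enumerate}
\item a graph on $Z$ with $2^{O(\ddim)}|Z|$ edges, weighted by $\dist$, whose
shortest path distances are at most $2\dist$; and
\item a data structure that, for a query point $p$, returns $z\in Z$ with
$\dist(p,z)\le2\dist(p,Z)$ in time $2^{O(\ddim)}\log|Z|$.
\end{enumerate}
\end{theorem}

The query may be any point of $V$, since $Z\cup\{p\}$ has doubling dimension
$O(\ddim)$. Extend the graph by joining each $p\in V\setminus Z$ to the answer
$\bar p$ to its query, and call the result $G$. For $z\in Z$ we have
$\dist(p,\bar p)\le2\dist(p,z)$ and hence $\dist(\bar p,z)\le3\dist(p,z)$. So the
shortest path distance of $G$ satisfies
\begin{equation}\label{eq:graph}
  \dist(p,z)\le\dist_G(p,z)\le8\dist(p,z)\qquad\text{for all }p\in V,\ z\in Z.
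\end{equation}
We build $G$ once and assume from now on that it is available.

\begin{lemma}\label{lem:nets}
Given $r>0$ and $K\ge1$, an $r$-net $N$ and the lists $N\cap B(p,Kr)$ for all
$p\in V$ can be computed in time $(2K)^{O(\ddim)}\tilde O(n+m)$.
\end{lemma}

\begin{proof}
Scan $Z$. On meeting an unmarked point $u$, add it to $N$ and run Dijkstra's
algorithm in $G$ from $u$ up to distance $8Kr$. By~\eqref{eq:graph} the search visits
all of $B(u,Kr)$. Append $u$ to the lists of these points, and mark the points of
$B(u,r)$. A vertex is visited only from net points within distance $8Kr$, so
by~\eqref{eq:packing} it is visited at most $(64K)^{\ddim}$ times.
\end{proof}

\subsection{A Crude Approximation}

\begin{lemma}\label{lem:crude}
A solution of cost at most $8(n+m)^2\opt$ can be computed in time
$2^{O(\ddim)}\tilde O(n+m)$.
\end{lemma}

\begin{proof}
For $r\ge0$, keep the edges of $G$ of length at most $r$. Call $r$ \emph{feasible}
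if at most $k$ connected components contain a client, and each of these contains a
facility of opening cost at most $r$. Feasibility is monotone in $r$ and changes
only at edge lengths and opening costs, so binary search finds the least feasible
$r$. The value $8\opt$ is feasible, because by~\eqref{eq:side} and~\eqref{eq:graph}
each client is then connected to its facility in an optimal solution. Assign the
clients of each component to its cheapest facility. This costs at most
$n(n+m-1)r+nr\le8(n+m)^2\opt$.
\end{proof}

\section{A Decomposition of the Facilities}
\label{sec:decomposition}

Fix $\epsilon\le1/100$ and an integer $L\ge2$, and set
\[
  b:=\lceil48\,\ddim/\epsilon^3\rceil,\qquad r_i:=b^{i-1}/\epsilon .
\]
Clusters of level $i$ will have diameter at most $b^i$ and will be responsible for
the radii in $(r_{i-1},r_i]$. Note that $r_i\le b^i$ and $\epsilon r_{i-1}=b^{i-2}$.

For each level $i=0,\dots,L$, take a $(b^i/8)$-net $N_i$. Choose independently a
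uniformly random order on $N_i$ and a uniformly random radius
$\alpha_i\in[b^i/4,b^i/2]$. The \emph{level $i$ label} of a facility $y$ is the first
point of $N_i$ within distance $\alpha_i$ of $y$. If there is no such point, $y$
receives a private label, which it shares with no other facility.

A \emph{level $i$ cluster} is a maximal set of facilities whose labels agree on all
levels $i,\dots,L$. The clusters form nested partitions of $Y$, and those of level
$i$ have diameter at most $b^i$. Clusters of different levels count as different
even if they are equal as sets. Fix a representative $y_C\in C$ of each cluster $C$,
and let $y^{(i)}$ be the representative of the level $i$ cluster that contains $y$.

\subsection{Badly Cut Pairs}

For facilities $y,y'$ let
$\lambda(y,y'):=\min_{x\in X}\bigl(\dist(x,y)+\dist(x,y')\bigr)$. This quantity is
used only in the analysis. It is at least $\dist(y,y')$, and by~\eqref{eq:side} it
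is at least $\dist(y,Z)$.

\begin{definition}[Badly cut]
The pair $(y,y')$ is \emph{badly cut} if $y$ and $y'$ lie in different clusters at
some level $i$ with $r_i\ge\epsilon\lambda(y,y')$.
\end{definition}

\begin{lemma}\label{lem:cut}
Each pair of facilities is badly cut with probability at most $\epsilon$.
\end{lemma}

\begin{proof}
Let $y\ne y'$ and $\lambda:=\lambda(y,y')$. We claim that their level $i$ labels
differ with probability at most $24\,\ddim\cdot\lambda/b^i$. We may assume
$\lambda\le b^i/8$, so that $\dist(y,N_i)\le b^i/4\le\alpha_i$. Let
$u_1,\dots,u_\ell$ be the points of $N_i$ within $b^i/2$ of $\{y,y'\}$, sorted by
their distance to this pair. By~\eqref{eq:packing}, $\ell\le2\cdot32^{\ddim}$.

Suppose that the labels differ, and let $u_j$ be the first point in the random order
whose ball of radius $\alpha_i$ meets the pair. Then this ball contains exactly one
of $y,y'$, and $u_j$ precedes $u_1,\dots,u_{j-1}$ in the random order. For fixed $j$
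these two events are independent. The first has probability at most
$4\dist(y,y')/b^i$, and the second has probability $1/j$. The claim follows from
$\sum_{j\le\ell}1/j\le6\,\ddim$.

A badly cut pair has different labels at some level $i$ with
$r_i\ge\epsilon\lambda$, that is, with $b^i\ge\epsilon^2b\lambda$. The bounds for
these levels form a geometric series with sum at most
$48\,\ddim/(\epsilon^2b)\le\epsilon$.
\end{proof}

\subsection{Portals}

Let $C$ be a cluster of level $i\ge2$. Its \emph{portals} are the points of
$P_C:=N_{i-2}\cap B(y_C,3b^i)$. By~\eqref{eq:packing} there are at most
$q:=(192b^2)^{\ddim}$ of them. For $u\in P_C$ and $y\in C$ define the rounded
distance
\[
  e_C(u,y):=b^{i-2}\Bigl(1+\bigl\lceil\dist(u,y^{(i-2)})/b^{i-2}\bigr\rceil\Bigr).
\]
Since $\dist(u,y^{(i-2)})\le4b^i$, it takes at most $4b^2+1$ values. Since
$\dist(y,y^{(i-2)})\le b^{i-2}$,
\begin{equation}\label{eq:round}
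  \dist(u,y)\le e_C(u,y)\le\dist(u,y)+3b^{i-2}.
\end{equation}
For $F\subseteq Y$ and $x\in X$ put
\[
  e_C(u,F):=\min_{y\in F\cap C}e_C(u,y),\qquad
  \dist_C(x,F):=\min_{u\in P_C}\bigl(\dist(x,u)+e_C(u,F)\bigr).
\]

\begin{lemma}\label{lem:portal}
If $y\in F\cap C$ and $\dist(x,y)\le b^i$, then
$\dist_C(x,F)\le\dist(x,y)+4\epsilon r_{i-1}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:side}, some $u\in N_{i-2}$ is within $b^{i-2}/8$ of $x$ or of $y$. In
both cases $\dist(u,y_C)\le3b^i$, so $u\in P_C$, and
$\dist(x,u)+\dist(u,y)\le\dist(x,y)+b^{i-2}/4$. Now apply~\eqref{eq:round} and
$b^{i-2}=\epsilon r_{i-1}$.
\end{proof}

\section{$k$-Median and Facility Location}
\label{sec:main}

Theorem~\ref{thm:main} will follow by iterating the next statement.

\begin{proposition}\label{prop:improve}
Let $0<\epsilon\le1/100$. From any solution $\sigma$ one can compute, in time
$2^{2^t}\tilde O(n+m)$ with $t\in O(\ddim\log\frac{\ddim}{\epsilon})$, a random
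solution $\sigma'$ with
\[
  \E[\cost(\sigma')]\le\opt+40\epsilon\cost(\sigma).
\]
\end{proposition}

Let $U:=\cost(\sigma)\ge\opt$. If $U=0$ we return $\sigma$. Otherwise we scale
distances and opening costs so that $U=(n+m)/\epsilon^2$. Let $L$ be the least
integer with $r_L\ge U$. Then $2\le L=O(\log(n+m))$ and $r_L\le bU$. We draw the
decomposition of Section~\ref{sec:decomposition} with this $L$.

\subsection{Structural Lemmas}
\label{sec:structure}

For a client $x$, let $C_i(x)$ be the level $i$ cluster that contains $\sigma(x)$.

\begin{definition}[Charges and value]
Let $F\subseteq Y$. For $2\le i\le L$, the \emph{charge} $\ch_i(x,F)$ is the length
of the interval
\[
  \bigl\{r\in(r_{i-1},r_i]\;:\;r<\dist_{C_i(x)}(x,F)\bigr\}.
\]
The total charge of $x$ and the \emph{value} of $F$ are
\[
  \ch(x,F):=r_1+\sum_{i=2}^L\ch_i(x,F),\qquad
  \val(F):=m+\sum_{y\in F}\min\{\ocost(y),U\}+\sum_{x\in X}\ch(x,F).
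\]
\end{definition}

The term $m$ and the truncation at $U$ only serve to keep the numbers in the dynamic
program within a polynomial range. We first show that a set of small value yields a
cheap solution.

\begin{lemma}\label{lem:sound}
Given $F\subseteq Y$ with $|F|\le k$, a solution of cost at most $\val(F)$ can be
found in time $O(qL(n+m))$.
\end{lemma}

\begin{proof}
If $\val(F)\ge U$, return $\sigma$. Otherwise no opening cost in $F$ is truncated,
and every client has $\ch(x,F)<U\le r_L$. Let
$\delta:=\min_{2\le i\le L}\dist_{C_i(x)}(x,F)$. All radii in $(r_1,r_L]$ below
$\delta$ are charged, so $\ch(x,F)\ge\min\{\delta,r_L\}$ and therefore
$\delta\le\ch(x,F)$. Assign $x$ to the facility of $F$ that attains $\delta$.
By~\eqref{eq:round} and the triangle inequality, it is within distance $\delta$ of
$x$. To meet the time bound, first record a facility attaining $e_C(u,F)$ for every
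cluster $C$ and every portal $u\in P_C$.
\end{proof}

Conversely, one open facility that is not badly cut from $\sigma(x)$ bounds the
charge of $x$.

\begin{lemma}\label{lem:charge}
If $y\in F$ and the pair $(\sigma(x),y)$ is not badly cut, then
\[
  \ch(x,F)\le r_1+\epsilon\,\dist(x,\sigma(x))+(1+5\epsilon)\,\dist(x,y).
\]
\end{lemma}

\begin{proof}
It suffices to show that no radius $r\in(r_{i-1},r_i]$ with
$r\ge\epsilon\,\dist(x,\sigma(x))+(1+5\epsilon)\dist(x,y)$ is charged. For such $r$
we have $r_i\ge\epsilon\lambda(\sigma(x),y)$, so $y\in C_i(x)$. Also
$\dist(x,y)\le r/(1+5\epsilon)\le(1-4\epsilon)r\le b^i$. Lemma~\ref{lem:portal} gives
$\dist_{C_i(x)}(x,F)\le(1-4\epsilon)r+4\epsilon r_{i-1}\le r$.
\end{proof}

\begin{lemma}[Good solution]\label{lem:good}
$\displaystyle\E\Bigl[\min_{F\subseteq Y,\ |F|\le k}\val(F)\Bigr]\le\opt+36\epsilon U$.
\end{lemma}

\begin{proof}
Let $S:=\sigma(X)$, and let $F^*$ be the set of facilities used by an optimal
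solution. For each $s\in\pi_S(F^*)$, let $\mu(s)$ be the facility nearest to $s$
among the $f\in F^*$ with $\pi_S(f)=s$. Extend $\mu$ to an injection from $S$ into
$F^*\cup D$, where $D$ consists of $k-|F^*|$ dummy elements.

For $s\in S$, let $f:=\pi_{F^*}(s)$ and $s':=\pi_S(f)$. We call $s'$ and
$\mu(s')\in F^*$ the two \emph{backups} of $s$. Both are within distance
$3\dist(s,F^*)$ of $s$, because
\[
  \dist(\mu(s'),s')\le\dist(f,s')\le\dist(f,s)=\dist(s,F^*).
\]
Nothing so far depends on the decomposition. Let $\Bad$ be the set of those $s\in S$
that form a badly cut pair with at least one of their backups. By
Lemma~\ref{lem:cut}, $\Pr[s\in\Bad]\le2\epsilon$. Define
\[
  F:=\bigl(F^*\setminus\mu(\Bad)\bigr)\cup\Bad .
\]
Since $\mu$ is injective, $|F|\le(k-|\Bad|)+|\Bad|=k$. The expected opening cost of
$F$ exceeds that of $F^*$ by at most $2\epsilon U$.

Every $s\in S$ has a backup in $F$: either $s'\in\Bad\subseteq F$, or $\mu(s')$ was
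not removed. Let $y_s$ be such a backup if $s\notin\Bad$, and let $y_s:=s$ if
$s\in\Bad$. In both cases $y_s\in F$, the pair $(s,y_s)$ is not badly cut, and
$\dist(s,y_s)\le3\dist(s,F^*)$.

Now fix a client $x$. Write $s:=\sigma(x)$, $a:=\dist(x,s)$, $y^*:=\pi_{F^*}(x)$, and
$a^*:=\dist(x,y^*)$. With probability at least $1-3\epsilon$, we have
$y^*\notin\mu(\Bad)$ and the pair $(s,y^*)$ is not badly cut. In this event we apply
Lemma~\ref{lem:charge} to $y^*$. Otherwise we apply it to $y_s$, which satisfies
$\dist(x,y_s)\le a+3(a+a^*)$. Thus
\[
  \E[\ch(x,F)]\le r_1+\epsilon a+(1+5\epsilon)\bigl(a^*+3\epsilon(4a+3a^*)\bigr)
  \le r_1+a^*+16\epsilon a+17\epsilon a^*.
\]
The values $a$ sum to at most $U$ over all clients, and so do the values $a^*$.
Finally, $m+nr_1\le\epsilon U$. Altogether
$\E[\val(F)]\le\opt+(2+16+17+1)\epsilon U$.
\end{proof}

\subsection{The Algorithm}
\label{sec:algorithm}

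It remains to minimize $\val$ up to a factor of $1+\epsilon$.

\paragraph{The tree.}
Arrange the clusters in a tree by inclusion. Add a root above level $L$, and add the
single facilities as leaves below level $0$. Wherever a node has more than two
children, connect it to them by a balanced binary tree. The result has height
$H=O(\log^2(n+m))$. Let $Y_v$ be the set of facilities in the subtree of node $v$.

\paragraph{Weights.}
We distribute the value over the tree. At a leaf $v$ with $Y_v=\{y\}$, let
$w_v(\emptyset):=1$ and $w_v(\{y\}):=1+\min\{\ocost(y),U\}$. For an inner node $v$
and $F\subseteq Y_v$, let
\[
  w_v(F):=g_v(F)+\sum_{v'\text{ child of }v}w_{v'}(F\cap Y_{v'}).
\]
Here $g_v(F):=\sum_{x\colon\sigma(x)\in C}\ch_i(x,F)$ if $v$ is a cluster $C$ of
level $i\ge2$, and $g_v:=0$ for all other nodes. Since $\ch_i(x,F)$ depends only on
$F\cap C_i(x)$, the weight of $F$ at the root is $\val(F)-nr_1$. All weights lie
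between $1$ and $m+mU+nr_L$.

\paragraph{Signatures.}
The \emph{signature} of $F\subseteq Y_v$ at $v$ is the list of the numbers
$e_C(u,F)$. Here $C$ ranges over the clusters of level at least $2$ on the path from
$v$ to the root, including $v$, and $u$ ranges over $P_C$. The signature at $v$
determines $g_v(F)$. Each of its entries is the minimum, over the children $v'$ of
$v$, of the corresponding entry of the signature of $F\cap Y_{v'}$ at $v'$.

\paragraph{Dynamic program.}
Let $\eta:=\epsilon/(2H)$. We compute bottom-up a list $\cT_v$ of subsets of $Y_v$,
stored explicitly with their weights.
\begin{itemize}
\item At a leaf, $\cT_v$ consists of both subsets of $Y_v$.
\item At an inner node, form all unions that take one set from the list of each
child. Group the unions by their signature at $v$ and by
$\lfloor\log_{1+\eta}w_v\rfloor$. From each group keep one set of minimum
cardinality.
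\end{itemize}
Among the sets of size at most $k$ in the list of the root, let $\widehat F$ have
minimum weight. We return the solution $\sigma'$ that Lemma~\ref{lem:sound} computes
from $\widehat F$.

\subsubsection{Proof of Correctness}

\begin{lemma}\label{lem:dp}
Let $v$ be a node of height $h$. For every $F\subseteq Y_v$ there is $F'\in\cT_v$
with the same signature at $v$, with $|F'|\le|F|$, and with
$w_v(F')\le(1+\eta)^hw_v(F)$.
\end{lemma}

\begin{proof}
At a leaf take $F'=F$. At an inner node, replace each part $F\cap Y_{v'}$ by the set
of $\cT_{v'}$ that induction provides, and let $F''$ be the union of these sets. Then
$|F''|\le|F|$, and $F''$ has the same signature at $v$ as $F$. Hence
$g_v(F'')=g_v(F)$ and $w_v(F'')\le(1+\eta)^{h-1}w_v(F)$. Let $F'$ be the set kept
from the group of $F''$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:improve} (correctness)]
Apply Lemma~\ref{lem:dp} at the root. Since $(1+\eta)^H\le1+\epsilon$, we get
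$\val(\widehat F)\le(1+\epsilon)\min_{|F|\le k}\val(F)$. By Lemmas~\ref{lem:sound}
and~\ref{lem:good},
\[
  \E[\cost(\sigma')]\le(1+\epsilon)(\opt+36\epsilon U)\le\opt+40\epsilon U.\qedhere
\]
\end{proof}

\subsubsection{Time Complexity}

A signature has entries for up to $L$ levels, but only two of these levels carry
information.

\begin{lemma}\label{lem:count}
At each node $v$, the subsets of $Y_v$ have at most $1+(4b^2+1)^{2q}$ different
signatures.
\end{lemma}

\begin{proof}
If no cluster lies on the path from $v$ to the root, the signature is the empty
list. Otherwise let $j$ be the level of the lowest cluster on this path. For
$i\ge j+2$, all $y\in Y_v$ have the same representative $y^{(i-2)}$. So the entries
for these levels are the same for all nonempty $F\subseteq Y_v$. Levels $j$ and $j+1$
contribute at most $2q$ entries, each with at most $4b^2+1$ possible values. The
empty set gives one more signature.
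\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:improve} (time complexity)]
Apply Lemma~\ref{lem:nets} at each level $i$ with $r=b^i/8$ and $K=24b^2$. Its lists
give the labels of level $i$ and the portals of level $i+2$. Sorting the facilities
by their label sequences gives the clusters. This takes time
$b^{O(\ddim)}\tilde O(n+m)$.

The rounded weight $\lfloor\log_{1+\eta}w_v\rfloor$ takes
$O(\eta^{-1}\log(b(n+m)))$ values. By Lemma~\ref{lem:count}, every list therefore
has size at most
\[
  M=2^{b^{O(\ddim)}}\log^3(n+m).
\]
At a node $v$ we form at most $M^2$ unions. The signature and weight of one union can
be computed from the definitions in time $O(qL(|Y_v|+|\sigma^{-1}(Y_v)|))$, and the
unions are grouped by sorting. Nodes of the same depth have disjoint sets $Y_v$, so
the total time is $O(M^2\log M\cdot qLH(n+m))$. As
$b^{O(\ddim)}=2^{O(\ddim\log(\ddim/\epsilon))}$, this is $2^{2^t}\tilde O(n+m)$.
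\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Build $G$, and abort if this takes more than ten times the expected time bound. This
happens with probability at most $1/10$. Let $\sigma_0$ be the solution of
Lemma~\ref{lem:crude}. If $\opt=0$, it is optimal. Otherwise obtain $\sigma_{j+1}$
from $\sigma_j$ by Proposition~\ref{prop:improve}, with accuracy $\epsilon/1200$ and
fresh randomness. With $\gamma:=\epsilon/30$ we have
\[
  \E[\cost(\sigma_{j+1})]\le\opt+\gamma\,\E[\cost(\sigma_j)].
\]
After $J:=1+\lceil\log_2(8(n+m)^2)\rceil$ steps,
\[
  \E[\cost(\sigma_J)]\le\frac{\opt}{1-\gamma}+\gamma^J\cdot8(n+m)^2\opt
  \le(1+3\gamma)\opt=\Bigl(1+\frac{\epsilon}{10}\Bigr)\opt .
\]
The random variable $\cost(\sigma_J)-\opt$ is nonnegative, so by Markov's inequality
it exceeds $\epsilon\,\opt$ with probability at most $1/10$. The $J$ steps take total
time $2^{2^t}\tilde O(n+m)$.\qed

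\end{document}
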